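\documentclass[oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Tableau sequences ending in a row and a folded Vandermonde product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burrill, Courtiel, Fusy, Melczer and Mishna, and also Krattenthaler, proved that oscillating tableaux of height at most $k$ ending in a row of length $m$ are in bijection with standard Young tableaux of height at most $2k$ having $m$ odd columns. We give a short, self-contained counting proof. It consists in substituting $z_1,z_1^{-1},\dots,z_k,z_k^{-1}$ into a Vandermonde product and reading the positive part of the result in two ways. A similar computation shows that hesitating tableaux of height at most two ending in a row are counted by Baxter numbers.
\end{abstract}

\maketitle

\section{Introduction}

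A standard Young tableau is a walk on Young's lattice that starts at $\varnothing$ and gains a box at each step. If boxes may also be lost, one obtains other tableau families, such as the oscillating and the hesitating tableaux. Burrill, Courtiel, Fusy, Melczer and Mishna~\cite{BCFMM} proved two theorems about the members of these families that have bounded height and end in a single row. Our main purpose is to give an elementary proof of the first. We treat the second separately, with the same tools.

\subsection{Part 1. Oscillating tableaux and odd columns}
The main theorem of~\cite{BCFMM} refines a conjecture of Burrill~\cite{Bur}.

\begin{theorem}[\cite{BCFMM,Kra}]\label{thm:main}
Let $k\geq1$ and $n,m\geq0$. The following classes are in bijection:
\begin{enumerate}
\item oscillating tableaux of length $n$ and height at most $k$ that go from $\varnothing$ to the row shape $(m)$;
\item standard Young tableaux of size $n$ and height at most $2k$ with exactly $m$ columns of odd length.
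\end{enumerate}
\end{theorem}

The proof in~\cite{BCFMM} passes through involutions and open arc diagrams. It uses the Robinson--Schensted correspondence, with its properties concerning symmetry, fixed points and decreasing subsequences, and it extends the bijection of Chen \emph{et al.}~\cite{Chen}. Krattenthaler~\cite{Kra} uses growth diagrams and jeu de taquin. Okada~\cite{Oka} uses the symplectic Pieri rule and a formula for restriction from $\mathrm{GL}_{2k}$ to $\mathrm{Sp}_{2k}$. One can also compare Goulden's bounded Littlewood identity~\cite{Gou} with the determinant of Grabiner and Magyar~\cite{GM}; see Huh, Kim, Krattenthaler and Okada~\cite{HKKO} for a recent account of such identities and their lattice walks.

The proof below uses none of these results. Both classes are counted by coefficients of explicit products (Lemma~\ref{lem:walks}). A substitution turns one product into a multiple of the other, and the positive part of the resulting Laurent polynomial enumerates both classes (Lemmas~\ref{lem:syt} and~\ref{lem:osc}). We thus show that the two finite sets have the same size for all $k,n,m$, which is the assertion of Theorem~\ref{thm:main}. Unlike~\cite{BCFMM,Kra}, we do not construct a combinatorial map between them.

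Several ingredients have a history. Lemma~\ref{lem:walks} is the reflection principle~\cite{GZ,GM}, and we prove it by the usual recurrence, as in Xin~\cite{Xin}. The substitution is the one that restricts characters from $\mathrm{GL}_{2k}$ to $\mathrm{Sp}_{2k}$, so Okada's proof is the closest in spirit. The cancellation in Lemma~\ref{lem:syt} is a standard way to evaluate the Pfaffians that arise in the approach of Gordon~\cite{Gor} and of Baik and Rains~\cite[Section~6]{BR}. What we have not found elsewhere is the degree argument of Lemma~\ref{lem:osc}, which selects the row shapes directly, and the proof that results from it.

\subsection{Part 2. Hesitating tableaux and Baxter numbers}
By~\cite{CGHK}, the number of Baxter permutations of size $n$ is
\begin{equation}\label{eq:baxter}
B_n=\sum_{j=1}^n\frac{\binom{n+1}{j-1}\binom{n+1}{j}\binom{n+1}{j+1}}{\binom{n+1}{1}\binom{n+1}{2}}.
\end{equation}

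\begin{theorem}[\cite{XZ,BCFMM}]\label{thm:baxter}
There are $B_{n+1}$ hesitating tableaux of length $2n$ and height at most $2$ that go from $\varnothing$ to a row shape $(m)$, with $m\geq0$ arbitrary.
\end{theorem}

This was observed by Xin and Zhang~\cite{XZ}, and derived in~\cite{BCFMM} from generating functions of Bousquet-M\'elou and Xin~\cite{BX}. A bijection was later given in~\cite{CFLM}. Bostan, Tirrell, Westbury and Zhang~\cite{BTWZ} explained the result by branching from $G_2$ to $\mathrm{SL}_3$. Our proof is an elementary form of their idea, with a telescoping sum in place of the branching rule.

Section~\ref{sec:classes} defines the classes and encodes them as coefficients. Theorem~\ref{thm:main} is proved in Section~\ref{sec:young}. Section~\ref{sec:baxter}, which is independent of that proof, deals with Theorem~\ref{thm:baxter}.

\section{The classes and their encoding}\label{sec:classes}

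\subsection{Tableau families}
The \emph{height} of a partition is its number of nonzero parts, and we pad partitions with zeros as needed. A sequence of partitions has height at most $k$ if each of its terms does. Its \emph{length} is its number of steps. All our sequences start at $\varnothing$.

\begin{description}
\item[A standard Young tableau] adds one box at each step. Its size is its length, and its shape is its last term.
\item[An oscillating tableau] adds or removes one box at each step.
\item[A hesitating tableau] takes its steps in pairs of three kinds: stay, then add a box; remove a box, then stay; add a box, then remove a box.
\end{description}

Fix $k\geq1$. Until the end of Section~\ref{sec:young}, $\lambda$ is a partition of height at most $2k$ and $\mu$ is a partition of height at most $k$. Let $f_n(\lambda)$ count the standard Young tableaux of size $n$ and shape $\lambda$. Let $o_n(\mu)$ count the oscillating tableaux of length $n$ and height at most $k$ that end at $\mu$. As $\lambda$ has $\lambda_j-\lambda_{j+1}$ columns of length $j$, its number of odd columns is
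\[
c(\lambda)=(\lambda_1-\lambda_2)+(\lambda_3-\lambda_4)+\dots+(\lambda_{2k-1}-\lambda_{2k}).
\]

\subsection{Lattice walks and coefficients}
Write $P[d]$ for the coefficient of the monomial with exponent vector $d$ in a Laurent polynomial $P$, and $e_i$ for the $i$th unit vector. Put
\[
u_i=z_i+z_i^{-1},\qquad V=\prod_{1\leq i<j\leq k}(u_i-u_j),
\]
and define
\[
F_n=(x_1+\dots+x_{2k})^n\prod_{1\leq i<j\leq 2k}(x_i-x_j),\qquad
G_n=(u_1+\dots+u_k)^n\,V\prod_{i=1}^k(z_i-z_i^{-1}).
\]
Both change sign when two variables are exchanged, and $G_n$ also changes sign when one variable is inverted. Hence $F_n[d]=0$ unless the $d_i$ are distinct and nonnegative, and $G_n[d]=0$ unless the $|d_i|$ are distinct and nonzero. Let $\delta=(2k-1,\dots,1,0)$ and $\rho=(k,\dots,2,1)$.

\begin{lemma}\label{lem:walks}
We have $o_n(\mu)=G_n[\mu+\rho]$ and $f_n(\lambda)=F_n[\lambda+\delta]$.
\end{lemma}

\begin{proof}
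The vectors $\mu+\rho$ are the integer points of the region $d_1>\dots>d_k>0$. No exponent in $G_0$ exceeds $k$, so the only such point that can occur in $G_0$ is $\rho$. It occurs with coefficient $1$, since $z^\rho$ is the lexicographically leading term. This settles $n=0$. Next,
\[
G_{n+1}[d]=\sum_i\bigl(G_n[d-e_i]+G_n[d+e_i]\bigr).
\]
If $d$ is in the region and $d\pm e_i$ is not, then $d\pm e_i$ has a repeated or zero entry, so its term vanishes. What remains is the recurrence for $o_n$ given by deleting the last step.

For $F_n$ the region is $d_1>\dots>d_{2k}\geq0$. No exponent in $F_0$ exceeds $2k-1$, and its leading term is $x^\delta$. In $F_{n+1}[d]=\sum_iF_n[d-e_i]$, a vector that leaves the region has a repeated or negative entry, and we conclude in the same way.
\end{proof}

\section{Young tableaux and the folded Vandermonde product}\label{sec:young}

\subsection{One polynomial read in two ways}
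For $y=z_i$ and for $y=z_i^{-1}$ we have $(y-z_j)(y-z_j^{-1})=y\,(u_i-u_j)$. The product of these two expressions is $(u_i-u_j)^2$, and therefore
\begin{equation}\label{eq:fold}
F_n(z_1,z_1^{-1},\dots,z_k,z_k^{-1})=V\,G_n.
\end{equation}
Let $L$ be the linear map that keeps the monomials in which all of $z_1,\dots,z_k$ have positive exponent, and then sets $z_1=\dots=z_k=t$. We apply $L$ to each side of~\eqref{eq:fold}.

\begin{lemma}\label{lem:syt}
We have $\displaystyle L(VG_n)=k!\,t^k\sum_\lambda f_n(\lambda)\,t^{c(\lambda)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fold},
\[
L(VG_n)=\sum F_n[a_1,b_1,\dots,a_k,b_k]\;t^{(a_1-b_1)+\dots+(a_k-b_k)},
\]
summed over the vectors of distinct nonnegative integers with $a_i>b_i$ for all $i$. Permuting the pairs $(a_i,b_i)$ is an even permutation of the entries. So we may impose $a_1>\dots>a_k$ and multiply by $k!$.

Suppose that $b_i<a_{i+1}$ for some $i$. Take the least such $i$, and exchange $b_i$ and $b_{i+1}$. Both numbers are smaller than $a_{i+1}<a_i$, so the new vector is again in the sum and has the same least $i$. The power of $t$ is unchanged and the coefficient changes sign. Hence these terms cancel in pairs.

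The remaining vectors are those with $a_1>b_1>\dots>a_k>b_k\geq0$, that is, the vectors $\lambda+\delta$. By Lemma~\ref{lem:walks}, each contributes $f_n(\lambda)\,t^{c(\lambda)+k}$.
\end{proof}

\begin{lemma}\label{lem:osc}
We have $\displaystyle L(VG_n)=C(t)\sum_{m\geq0}o_n((m))\,t^m$, where the polynomial $C(t)$ does not depend on $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:walks} and the sign changes of $G_n$,
\[
G_n=\sum_\mu o_n(\mu)A_\mu,\qquad\text{where}\quad A_\mu=\sum_w\det(w)\,z^{w(\mu+\rho)}
\]
and $w$ runs over the $k\times k$ signed permutation matrices. Every exponent in $V$ has absolute value at most $k-1$. Thus, for any monomial $z^d$:
\begin{enumerate}
\item[(a)] if $d_i\leq-k$, then $Vz^d$ contains only negative powers of $z_i$, so $L(Vz^d)=0$;
\item[(b)] if $d_i\geq k$, then $Vz^d$ contains only positive powers of $z_i$, so in this variable $L$ merely substitutes $z_i=t$.
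\end{enumerate}

Suppose that $\mu$ has at least two rows. Then each monomial $z^d$ of $A_\mu$ has two exponents $d_i,d_j$ of absolute value at least $k$. If one of them is negative, (a) applies. Otherwise, by~(b), $L$ substitutes $z_i=z_j=t$, and this makes $V$ vanish. Hence $L(VA_\mu)=0$.

Suppose that $\mu=(m)$. Then $A_\mu$ is obtained from $A_\varnothing$ by replacing, in each monomial, the one exponent $\pm k$ with $\pm(k+m)$. If the sign is negative, the monomial contributes $0$ before and after, by~(a). If it is positive, its contribution is multiplied by $t^m$, by~(b). Hence $L(VA_{(m)})=t^mL(VA_\varnothing)$, and the lemma holds with $C(t)=L(VA_\varnothing)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:syt} and~\ref{lem:osc} give
\[
k!\,t^k\sum_\lambda f_n(\lambda)\,t^{c(\lambda)}=C(t)\sum_{m\geq0}o_n((m))\,t^m.
\]
For $n=0$ both sums equal $1$, so $C(t)=k!\,t^k$. The two sums are therefore equal for every $n$. Their coefficients of $t^m$ are the sizes of the two classes, which are thus in bijection.
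\end{proof}

\noindent\textbf{Example.} Take $k=2$ and $n=5$. The shapes $(3,2)$, $(2,2,1)$ and $(2,1,1,1)$ have one odd column and carry $5+5+4$ standard Young tableaux. The shapes $(4,1)$ and $(3,1,1)$ have three and carry $4+6$, and the shape $(5)$ has five. Correspondingly, there are $14$, $10$ and $1$ oscillating tableaux of length $5$ and height at most $2$ ending at $(1)$, $(3)$ and $(5)$.

\subsection{Consequence: a restriction formula}
In $F_n$ we may replace $(x_1+\dots+x_{2k})^n$ with any symmetric polynomial $s$, provided that $G_n$ becomes $s(z_1,z_1^{-1},\dots,z_k,z_k^{-1})\,G_0$. Lemmas~\ref{lem:syt} and~\ref{lem:osc} then hold, with the same proofs, for the coefficients at $\lambda+\delta$ and $\mu+\rho$. Take $s$ to be the Schur polynomial $s_\lambda$. We find that the symplectic character $A_{(m)}/A_\varnothing$ occurs in $s_\lambda(z_1,z_1^{-1},\dots,z_k,z_k^{-1})$ once if $c(\lambda)=m$, and not at all otherwise. This is the formula on which Okada's proof~\cite{Oka} rests.

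\section{Hesitating tableaux as a Baxter class}\label{sec:baxter}

\subsection{The walks as coefficients}
We now use Laurent polynomials in $x_1,x_2,x_3$ subject to $x_1x_2x_3=1$. A monomial $x_1^\alpha x_2^\beta x_3^\gamma$ is determined by its \emph{label} $(a,b)=(\alpha-\beta,\beta-\gamma)$, and $P[a,b]$ denotes its coefficient in $P$. Put
\[
\Delta=\prod_{i<j}(x_i-x_j),\qquad S=\prod_i(1+x_i)=2+\sum_i(x_i+x_i^{-1}),
\]
and let $P_n=\Delta S^n$ and $Q_n=P_n\sum_i(x_i-x_i^{-1})$. The variables have labels $(1,0)$, $(-1,1)$ and $(0,-1)$, so
\begin{equation}\label{eq:QP}
\begin{split}
Q_n[a,b]={}&P_n[a-1,b]+P_n[a+1,b-1]+P_n[a,b+1]\\
&-P_n[a+1,b]-P_n[a-1,b+1]-P_n[a,b-1].
\end{split}
\end{equation}
Exchanging $x_2$ and $x_3$ negates $P_n$ and $Q_n$ and fixes the labels $(a,0)$. The substitution $(x_1,x_2,x_3)\mapsto(x_3^{-1},x_2^{-1},x_1^{-1})$ fixes $P_n$, negates $Q_n$, and sends the label $(a,b)$ to $(b,a)$. Hence
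\begin{equation}\label{eq:sym}
P_n[a,0]=Q_n[a,0]=0,\qquad P_n[a,b]=P_n[b,a],\qquad Q_n[a,b]=-Q_n[b,a].
\end{equation}

\begin{lemma}\label{lem:hes}
The number of hesitating tableaux of length $2n$ and height at most $2$ that end at the partition $(\mu_1,\mu_2)$ is $Q_n[\mu_1+2,\mu_2+1]$.
\end{lemma}

\begin{proof}
Let $(a,b)=(\mu_1+2,\mu_2+1)$, which ranges over the region $a>b>0$. The only term of $\Delta$ whose label has nonnegative entries is $x_1^2x_2$, with label $(1,1)$. By~\eqref{eq:QP}, $Q_0[a,b]$ is therefore $1$ at $(2,1)$ and $0$ elsewhere in the region. This settles $n=0$.

Let $D=\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. A pair of hesitating steps reaches $\mu$ in exactly one way from each partition $\mu+s$ with $s\in D$. The only other possibility is to add and remove the same box. This can be done in two ways if $\mu_1>\mu_2$, and in one way if $\mu_1=\mu_2$. On the other hand,
\[
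Q_{n+1}[a,b]=2Q_n[a,b]+\sum_{s\in D}Q_n[(a,b)+s].
\]
A label $(a,b)+s$ outside the region has second entry $0$ or two equal entries, and so contributes nothing by~\eqref{eq:sym}, with one exception. When $\mu_1=\mu_2$, the label $(a-1,b+1)=(b,a)$ contributes $-Q_n[a,b]$. The two recurrences therefore agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:baxter}}
By Lemma~\ref{lem:hes}, \eqref{eq:QP} and~\eqref{eq:sym}, the number we want is
\begin{align*}
\sum_{a\geq2}Q_n[a,1]
&=\sum_{a\geq2}\bigl(P_n[a-1,1]-P_n[a+1,1]+P_n[a,2]-P_n[a-1,2]\bigr)\\
&=P_n[1,1]+P_n[2,1]-P_n[1,2]=P_n[1,1].
\end{align*}
Now treat the $x_i$ as independent variables, and set $N=n+2$. Then $P_n[1,1]$ is the sum over $j$ of the coefficients of $x_1^{j+1}x_2^jx_3^{j-1}$ in
\[
\Delta\prod_i(1+x_i)^n=\det\bigl(x_i^r(1+x_i)^{N-r}\bigr)_{i=1,2,3;\ r=2,1,0}.
\]
Extracting the coefficient of $x_i^\alpha$ turns row $i$ into
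$\binom N\alpha\bigl(\frac{\alpha(\alpha-1)}{N(N-1)},\frac\alpha N,1\bigr)$.
The Vandermonde determinant at $\alpha=j+1,j,j-1$ equals $2$, so
\[
P_n[1,1]=\sum_j\frac{2}{N^2(N-1)}\binom N{j+1}\binom Nj\binom N{j-1},
\]
which is $B_{n+1}$ by~\eqref{eq:baxter}.\qed

\section{Conclusion}
Identity~\eqref{eq:fold} accounts for both conditions in Theorem~\ref{thm:main}. Odd columns appear because the rows of $\lambda$ are grouped in pairs. Row shapes appear because two large exponents cause $V$ to be evaluated at two equal arguments. It would be interesting to know whether the bijections of~\cite{BCFMM,Kra} can be recovered from these cancellations.

\end{document}
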